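# The space complexity of streaming distance to monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

The distance to monotonicity of a sequence of length $n$ is $n$ minus the length of its longest increasing subsequence. Saks and Seshadhri gave a randomized one-pass $(1+\varepsilon)$-approximation using $O(\varepsilon^{-1}\log^2 n)$ words. We give a deterministic algorithm using $O(\varepsilon^{-1}\log(2+\varepsilon n))$ words. It works in every partial order and extends to weighted sequences.

We also prove a matching lower bound. For integers in $[m]$, with $m\ge 2n$ and $2/n\le\varepsilon\le1$, the space complexity is
$$\Theta\big(\varepsilon^{-1}\log(\varepsilon n)\log(\varepsilon m)\big)\ \text{bits}$$
for both deterministic and randomized algorithms. As applications, we strengthen the Saks–Seshadhri algorithm for asymmetric edit distance, and we improve the approximation factor in sliding windows from $4+\varepsilon$ to $1+\varepsilon$ with the same space bound.

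## 1. Introduction

Let $\prec$ be a transitive relation on a set $U$. Examples are $<$ or $\le$ on $[m]=\{1,\dots,m\}$, or any partial order. For $x\in U^n$, let $\mathrm{LIS}(x)$ be the largest $r$ for which there are $t_1<\dots<t_r$ with $x_{t_1}\prec\dots\prec x_{t_r}$. The *distance to monotonicity* is $\mathrm{DM}(x)=n-\mathrm{LIS}(x)$.

Throughout, $0<\varepsilon\le1$ and $\log$ is base 2. An *$\varepsilon$-estimate* of $D$ is a number in $[D,(1+\varepsilon)D]$. A *word* holds an element of $U$ or an integer of $O(\log(n/\varepsilon))$ bits. For weighted inputs, the total weight replaces $n$ in the word size.

### 1.1 Previous results

Gopalan, Jayram, Krauthgamer and Kumar [6] gave a $(4+\varepsilon)$-approximation of $\mathrm{DM}$ in polylogarithmic space. Ergün and Jowhari [4] improved the factor to $2+\varepsilon$. To our knowledge, the best previous bounds for factor $1+\varepsilon$ are the following.

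| Source | Type | Space |
|---|---|---|
| Saks–Seshadhri [11] | randomized algorithm, any partial order | $O(\varepsilon^{-1}\log^2 n)$ words |
| Naumovitz–Saks [10] | deterministic algorithm, integers | $O(\varepsilon^{-2}\log^5 n)$ words |
| Naumovitz–Saks [10] | deterministic lower bound | $\Omega(\varepsilon^{-1}\log^2 n)$ bits |
| Naumovitz–Saks [10] | randomized lower bound | $\Omega(\varepsilon^{-1}\log^2 n/\log\log n)$ bits |

For constant $\varepsilon$ and polynomially bounded integers, the best upper bound was thus $O(\log^3n)$ bits, and it required randomness. We show that the answer is $\Theta(\log^2 n)$ bits, with or without randomness.

### 1.2 New results

**Theorem 1.** There is a deterministic one-pass algorithm that maintains an $\varepsilon$-estimate of the distance to monotonicity of the prefix read so far. After $n$ elements, it uses $O(\varepsilon^{-1}\log(2+\varepsilon n))$ words, and its worst-case time per element satisfies the same bound. It accesses elements only by testing $\prec$, and it need not know $n$.

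This improves the main theorem of [11] by a logarithmic factor in both space and update time, and it removes the randomness.

**Theorem 2.** Let $n\ge2^{12}$, $m\ge2n$ and $2/n\le\varepsilon\le1$. Let $\prec$ be $<$ or $\le$. Computing an $\varepsilon$-estimate of $\mathrm{DM}(x)$ for $x\in[m]^n$ in one pass has space complexity
$$\Theta\big(\varepsilon^{-1}\log(\varepsilon n)\log(\varepsilon m)\big)\ \text{bits}.$$
The upper bound is deterministic. The lower bound holds for randomized algorithms with success probability $2/3$.

We prove Theorem 1 in a more general setting. The input arrives in *rounds*. Round $t$ presents an integer weight $w_t\ge1$ and a set $X_t\subseteq U$ of at most $b$ elements, where $b\ge1$. A *chain* consists of rounds $t_1<\dots<t_r$ and elements $z_i\in X_{t_i}$ with $z_1\prec\dots\prec z_r$. Its weight is $\sum_i w_{t_i}$. Let $W_T=\sum_{t\le T}w_t$, and let $L_T$ be the maximum weight of a chain in the first $T$ rounds.

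**Theorem 3.** There is a deterministic algorithm that, after every round $T$, holds an $\varepsilon$-estimate of $W_T-L_T$. It uses $O(b\,\varepsilon^{-1}\log(2+\varepsilon W_T))$ words, and its time per round is at most $b$ times this bound.

Theorem 1 is the case $b=1$, $w_t=1$. The case $b=1$ with general weights is the minimum-defect path problem of [11], since items of weight zero can be ignored. For that problem, [11] uses $O(\varepsilon^{-1}\log(n/\gamma)\log W_n)$ words and fails with probability $\gamma$.

Section 6 gives two applications.

**Corollary 4.** Suppose $x$ is streamed, $y$ is available by random access, both have length $n$, and no symbol occurs more than $b$ times in $y$. An $\varepsilon$-estimate of $n-\mathrm{LCS}(x,y)$ can be computed deterministically in one pass with $O(b\,\varepsilon^{-1}\log(2+\varepsilon n))$ words.

The corresponding result in [11] is randomized, uses $O(b\,\varepsilon^{-1}\log^2n)$ words, and guarantees only additive error $\varepsilon n$. The algorithms for unrestricted $y$ in [5, 11] use $n^{\Omega(1)}$ space.

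**Theorem 5.** For every transitive relation, an $\varepsilon$-estimate of the distance to monotonicity of the last $\omega$ elements of a stream can be maintained deterministically with $O(\varepsilon^{-2}\log^2(2+\varepsilon\omega))$ words.

Chan et al. [2] obtained factor $4+\varepsilon$ with this space bound for total orders, and a randomized factor $4+\varepsilon$ for partial orders.

### 1.3 Approach and credits

As in [11], we run the usual dynamic program and forget most of its entries. The forgetting rule and its analysis are new.

Each entry has a deadline. A new element postpones the deadlines of a few of its possible predecessors, chosen as a minimal cover of a half-line by intervals. The cover guarantees that a good predecessor survives, however long the optimal chain is interrupted. Minimality guarantees that only a constant number of deadlines are postponed at each scale. A potential function turns this into the space bound.

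Entries that expire unless reinforced are familiar from frequent-item algorithms [7, 9]. Our lower bound uses geometrically growing blocks, as do the lower bounds in [10] and those for relative-error quantiles (see [3]). We combine them with the bit-by-bit decoding argument for the one-way greater-than problem [8]. Theorem 5 uses the checkpoint scheme of smooth histograms [1], together with an exchange argument.

## 2. The algorithm

Put $k=\lceil1/\varepsilon\rceil$. The algorithm keeps a *clock* $V$, equal to the total weight of the completed rounds, and a collection of *records*. A record $a$ has three fields:

- an element $x_a\in U$;
- a *length* $\ell_a$, which is the weight of some chain ending at $x_a$;
- a *deadline* $e_a$.

Its *credit* is $c_a=e_a-V$. Between rounds, all credits are positive.

There is also a permanent *root* record, with no element, length $0$ and deadline $\infty$. A record $a$ is *available to* $z\in U$ if it is the root or $x_a\prec z$. Write $A(z)$ for the set of current records available to $z$.

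**Definition.** Let $P$ be an integer. The *$P$-interval* of a record $a$ is
$$I_a(P)=[\,P-k\ell_a,\ c_a\,)\subseteq\mathbb R .$$
The record is *$P$-good* if
$$P-k\ell_a\le c_a/2 .$$
A set of records *certifies* $P$ if the $P$-intervals of its $P$-good members cover $[0,\infty)$.

Informally, $s\in I_a(P)$ says that $a$ survives $s$ more units of weight and has length at least $(P-s)/k$.

A superset of a certifying set is also certifying. The root alone certifies $0$. Since the point $0$ must be covered,
$$\text{if $A$ certifies $P$, then }\ P\le k\max_{a\in A}\ell_a. \tag{1}$$
Hence there is a largest integer certified by $A(z)$.

**Algorithm.** Initially $V=0$ and the root is the only record. A round with weight $w$ and element set $X$ is processed as follows.

1. For each $z\in X$, using the records present at the start of the round, compute:
   - the length $\ell(z)=w+\max_{a\in A(z)}\ell_a$;
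   - the largest integer $P(z)$ certified by $A(z)$;
   - an inclusion-minimal set $\Lambda(z)\subseteq A(z)$ of $P(z)$-good records whose $P(z)$-intervals cover $[kw,\infty)$.
2. Add $3kw$ to the deadline of each record in $\bigcup_{z\in X}\Lambda(z)$.
3. For each $z\in X$, create a record with element $z$, length $\ell(z)$ and deadline $k\lceil V/k\rceil+3kw$.
4. Add $w$ to $V$, and delete all records with $e_a\le V$.

The algorithm also stores the largest length $\widehat L$ ever created, initially $0$. Its output is $V-\widehat L$.

The rounding in step 3 makes all finite deadlines multiples of $k$. This is used only in Section 4.

## 3. Proof of Theorem 3

### 3.1 Accuracy

**Lemma 6.** Suppose a set $A$ certifies $P$ before a round of weight $w$. Then its surviving members certify $P-w$ after the round.

*Proof.* Fix $s\ge0$. Before the round, some $P$-good record $a\in A$ has $s+w\in I_a(P)$. Let $c$ and $c'$ be its credits before and after the round. Then $c'\ge c-w>s$, so $a$ survives. Also $P-w-k\ell_a\le s$, so its new $(P-w)$-interval contains $s$. Finally,
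$$P-w-k\ell_a\le c/2-w\le c'/2,$$
so $a$ is $(P-w)$-good. ∎

**Lemma 7.** Suppose $z$ is presented in a round of weight $w$. After the round, $\Lambda(z)$ together with the new record for $z$ certifies $P(z)+kw$.

*Proof.* Write $P=P(z)$. Let $a\in\Lambda(z)$ have credits $c$ and $c'$ before and after the round. Then $c'=c+3kw-w\ge c+2kw$, so
$$P+kw-k\ell_a\le c/2+kw\le c'/2 .$$
Thus $a$ is $(P+kw)$-good after the round. Its new $(P+kw)$-interval contains its old $P$-interval shifted right by $kw$. The members of $\Lambda(z)$ therefore cover $[2kw,\infty)$.

By (1), $k\ell(z)\ge P+kw$. So the $(P+kw)$-interval of the new record has left endpoint at most $0$. Its credit after the round is at least $3kw-w\ge2kw$. Hence the new record is $(P+kw)$-good and covers $[0,2kw)$. ∎

**Lemma 8.** After round $T$, the output is an $\varepsilon$-estimate of $W_T-L_T$.

*Proof.* By induction on the rounds, every created length is the weight of a chain ending with that record's element in its round of creation. Hence $\widehat L\le L_T$.

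If $L_T=0$ the output is exact. Otherwise, fix an optimal chain $z_1\prec\dots\prec z_r$ in rounds $t_1<\dots<t_r\le T$. Define $P_0=0$ and
$$P_t=\begin{cases}P_{t-1}+kw_t&\text{if }t\in\{t_1,\dots,t_r\},\\ P_{t-1}-w_t&\text{otherwise.}\end{cases}$$

We claim that *after round $t$, for every $j$ with $t_j>t$, the set $A(z_j)$ certifies some integer that is at least $P_t$.*

For $t=0$ the root suffices. If round $t$ is not used by the chain, the induction step is Lemma 6.

Suppose $t=t_i$. The induction hypothesis for $z_i$ shows that the value $P(z_i)$ computed in this round is at least $P_{t-1}$. By Lemma 7, $\Lambda(z_i)$ and the new record for $z_i$ certify $P(z_i)+kw_t\ge P_t$. By transitivity, all these records are available to every $z_j$ with $j>i$. This proves the claim.

Apply the claim just before round $t_r$. By (1),
$$k\widehat L\ \ge\ k\ell(z_r)\ \ge\ P_{t_r-1}+kw_{t_r}\ =\ P_{t_r}\ \ge\ P_T\ =\ kL_T-(W_T-L_T).$$
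Therefore
$$W_T-L_T\le W_T-\widehat L\le(1+1/k)(W_T-L_T).\qquad ∎$$

### 3.2 Space

**Lemma 9.** In step 1 of a round of weight $w$, each set $\Lambda(z)$ has the following properties.

(a) Every member has credit greater than $kw$.

(b) For every $s>0$, at most two members have credit in $(s,2s]$.

*Proof.* By minimality, the interval of each member meets $[kw,\infty)$. This gives (a).

For (b), a $P$-good record with $c_a\in(s,2s]$ satisfies $P-k\ell_a\le c_a/2\le s<c_a$, so its interval contains $s$. Among three intervals with a common point, one lies in the union of the other two. Three such members would therefore contradict minimality. ∎

**Lemma 10.** After round $T$, the number of non-root records is at most
$$40\,bk\,\big(1+\ln(1+W_T/k)\big).$$

*Proof.* Fix $T$ and put $H=W_T+1$. Let
$$\psi(y)=\min\{1,\max\{0,2y-1\}\}.$$
This function is nondecreasing and 2-Lipschitz, and $\psi(y)\le y$ for $y\ge0$.

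During the first $T$ rounds, give each non-root record $a$ the potential
$$\psi\!\left(\frac{e_a-V}{H-V}\right).$$
Let $\Phi$ be the sum of these potentials. Initially $\Phi=0$. After round $T$, every record has $e_a\ge H$, so $\Phi$ equals the number of non-root records. It remains to bound the increases of $\Phi$.

*Step 4 does not increase $\Phi$.* If $e_a\ge H$, the potential of $a$ stays at $1$. If $e_a<H$, the argument of $\psi$ equals $1-(H-e_a)/(H-V)$, which decreases as $V$ grows. Deleting records cannot increase $\Phi$.

*Steps 2 and 3.* Consider a round of weight $w$, and let $\tau=H-V$ at its start. Fix $z\in X$. We show that postponing the deadlines in $\Lambda(z)$ and creating the record for $z$ add at most
$$40\,w\min\{1,k/\tau\} \tag{2}$$
to $\Phi$.

A member of $\Lambda(z)$ with credit $c$ gains potential only if $c<\tau$ and $c+3kw>\tau/2$. By Lemma 9(a), $c+3kw<4c$. So it gains potential only if $\tau/8<c<\tau$. By Lemma 9(b), at most six members satisfy this. Each gains at most $2\cdot3kw/\tau$.

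The new record has credit at most $4kw$, so its potential is at most $4kw/\tau$. The total increase is at most $40kw/\tau$, which proves (2) when $\tau\ge k$.

If $\tau<k$, every member of $\Lambda(z)$ has $c>kw>\tau$ and gains nothing. The new record contributes at most $1$, so (2) holds again.

*Summing over rounds.* Let $g(y)=\min\{1,k/y\}$ and $\tau_t=H-W_{t-1}$. Then $\tau_t-\tau_{t+1}=w_t$, $\tau_1=H$ and $\tau_{T+1}=1$. Since $g$ is nonincreasing,
$$\sum_{t=1}^T w_t\,g(\tau_t)\le\int_1^{H}g(y)\,dy\le\int_0^{W_T}g(y)\,dy\le k+k\ln(1+W_T/k).$$
Each round has at most $b$ elements, so the lemma follows from (2). ∎

At most $b$ additional records exist during a round. All finite numbers stored have magnitude $O(kW_T)$. This proves the space bound of Theorem 3.

### 3.3 Update time

Keep the records sorted by deadline, and let $R$ be their number. We show that step 1 takes $O(R)$ time and space for each $z$. One scan finds $A(z)$ and $\ell(z)$.

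*Computing $P(z)$.* The intervals are closed on the left and open on the right. So if they fail to cover $[0,\infty)$, there is a least uncovered point, and it belongs to
$$\Sigma=\{0\}\cup\{c_a: a\in A(z),\ c_a<\infty\}.$$
A record $a$ is $P$-good and covers $s$ exactly when $c_a>s$ and $P\le k\ell_a+\min\{s,c_a/2\}$. Hence
$$P(z)=\Big\lfloor\ \min_{s\in\Sigma}\ \max\Big\{\,s+\max_{c_a>2s}k\ell_a,\ \ \max_{s<c_a\le2s}\big(k\ell_a+c_a/2\big)\Big\}\Big\rfloor. \tag{3}$$
Here $a$ ranges over $A(z)$, and an empty maximum is $-\infty$.

The first inner maximum is a suffix maximum of the sorted list. The second is over a window whose two ends move forward as $s$ increases, so the standard monotone queue evaluates it for all $s\in\Sigma$ in linear time.

*Computing $\Lambda(z)$.* Use the greedy interval cover. Start at $s=kw$. Among the good records with left endpoint at most $s$, choose one of largest credit, and replace $s$ by that credit. Repeat until $s=\infty$. This gives a cover of minimum cardinality, which is therefore inclusion-minimal. After computing suffix minima of the good records' left endpoints, all choices can be made in one forward scan.

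Finally, step 2 shifts all selected deadlines by the same amount, and all new records have the same deadline. Merging three sorted lists restores the order.

This completes the proof of Theorem 3, and hence of Theorem 1. ∎

## 4. The upper bound in Theorem 2

Theorem 1 already gives $O(\varepsilon^{-1}\log(\varepsilon n)\log m)$ bits. To be tight for very small $\varepsilon$ as well, we replace $\log m$ by $\log(\varepsilon m)$.

Here $b=1$, all weights are $1$, and $n$ is known. After each round, perform two extra operations on the non-root records.

(i) Replace every deadline greater than $n$ by $\infty$.

(ii) While there are distinct records $a,a'$ with $e_{a'}=e_a$, $x_{a'}\le x_a$ and $\ell_{a'}\ge\ell_a$, delete $a$.

**The analysis still applies.** Both operations preserve every statement of the form "$A(z)$ certifies $P$". Operation (i) enlarges intervals and preserves goodness. In (ii), $a'$ is available whenever $a$ is, is $P$-good whenever $a$ is, and satisfies $I_{a'}(P)\supseteq I_a(P)$. So Lemma 8 still holds.

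Neither operation increases the potential of Lemma 10 for $T\le n$, because a record with deadline greater than $n$ already has potential $1$. The number $R$ of non-root records is therefore always at most some $M$ with
$$k\le M=O(\varepsilon^{-1}\log(\varepsilon n)).$$

**Encoding.** Call the records with a common deadline a *class*. There are at most $n/k+1$ possible deadlines, so a class label takes $O(\log(\varepsilon n))$ bits. By (ii), the records within a class have distinct elements, and their lengths increase strictly with their elements.

Store two lists:

- all elements in sorted order, each with its class label;
- all lengths in sorted order, each with its class label.

These lists determine the records, because the $j$th element of a class goes with the $j$th length of that class.

Encode each sorted list of numbers by its successive differences. A difference $d\ge0$ takes at most $1+2\log(1+d)$ bits in the Elias gamma code. The differences in each list sum to at most $m$. By concavity, the numbers in each list take at most
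$$R+2R\log(1+m/R)\ \le\ M+2M\log(1+m/M)\ =\ O(M\log(\varepsilon m))$$
bits. The labels fit within the same bound.

**Working space.** Any field of any record can be decoded by scanning the lists, using $O(\log m)$ scratch bits. Evaluate (3) by nested scans, and mark the greedy cover with one bit per record. Each updated field can then be recomputed on demand with $O(\log m)$ scratch bits. So can the decision whether a record is deleted, where among identical records we keep the first. Write the new lists into a second buffer by repeated selection of the minimum.

The scratch space, the clock and $\widehat L$ take $O(\log m)=O(k+\log(\varepsilon m))$ bits. The total is $O(M\log(\varepsilon m))$ bits, as required. The time per element is polynomial in this bound. ∎

## 5. The lower bound in Theorem 2

We may assume $\varepsilon n\ge2^{12}$. Otherwise, apply the result with $\varepsilon'=2^{12}/n$. An $\varepsilon$-estimate is then also an $\varepsilon'$-estimate, and since $\varepsilon\ge2/n$ the two claimed bounds differ by at most a constant factor.

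**Parameters.** Put
$$B=\sqrt{n/\varepsilon},\qquad N=\Big\lfloor\frac{\ln(\varepsilon n)}{2\varepsilon}\Big\rfloor,\qquad q=\Big\lfloor\log\frac m{4B}\Big\rfloor,\qquad Q=2^q .$$
Then $B\le n/2$ and $N=\Omega(\varepsilon^{-1}\log(\varepsilon n))$. Since $m/(4B)\ge\sqrt{\varepsilon m}/4$, we also have
$$q\ge\tfrac12\log(\varepsilon m)-3\ge\tfrac14\log(\varepsilon m).$$

Define $S_0=0$, $d_i=\lfloor\varepsilon S_{i-1}\rfloor+1$ and $S_i=S_{i-1}+d_i$. Then
$$(1+\varepsilon)S_{i-1}<S_i\le(1+\varepsilon)S_{i-1}+1. \tag{4}$$
By induction, $S_i\le((1+\varepsilon)^i-1)/\varepsilon$. Hence $S:=S_N\le e^{\varepsilon N}/\varepsilon\le B$.

**The prefix.** Let $Z=(Z_1,\dots,Z_N)$ be uniform in $\{0,\dots,Q-1\}^N$, and put $o_i=Q(S-S_i)$. Block $i$ is the increasing sequence
$$2(o_i+Z_id_i+j),\qquad j=1,\dots,d_i .$$
Its values lie in $(2o_i,2o_{i-1}]$. The stream begins with blocks $N,N-1,\dots,1$. This prefix consists of $S$ strictly increasing even numbers, all at most $2QS\le m/2$.

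**The suffix.** For $i\in[N]$ and $\theta\in\{0,\dots,Q-1\}$, let $u=2(o_i+\theta d_i)+1$. Complete the stream with the $n-S$ numbers
$$u,\ u+1,\ \dots,\ u+n-S-1 .$$
They are all at most $m/2+n\le m$.

**Lemma 11.** Under either $<$ or $\le$, the resulting sequence has distance to monotonicity $S_i$ if $Z_i\ge\theta$, and $S_{i-1}$ otherwise.

*Proof.* Let $p$ be the number of prefix values below $u$. These values followed by the suffix form a strictly increasing subsequence of length $p+n-S$.

No nondecreasing subsequence is longer. One that avoids the suffix has length at most $S\le n-S$. Otherwise, let its first suffix value be $u+j$. The prefix values are distinct and differ from $u$, so the subsequence uses at most $p+j$ of them. It uses at most $n-S-j$ suffix values.

The distance is therefore $S-p$, the number of prefix values above $u$. Blocks $1,\dots,i-1$ lie above $u$, and blocks $i+1,\dots,N$ lie below it. Block $i$ lies entirely above $u$ if $Z_i\ge\theta$, and entirely below $u$ otherwise. ∎

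**The information bound.** Consider an algorithm with $\sigma$ bits of memory. Let $\rho$ be its random string, which is independent of $Z$ and need not be stored. Let $Y$ be its memory state after the prefix.

By Lemma 11 and (4), an $\varepsilon$-estimate is at least $S_i$ exactly when $Z_i\ge\theta$. So for every value of $Z$ and every $(i,\theta)$, continuing the algorithm from $Y$ decides whether $Z_i\ge\theta$ with probability at least $2/3$ over $\rho$.

Let $Z_{i,1},\dots,Z_{i,q}$ be the bits of $Z_i$, most significant first. Given $Z_{i,1},\dots,Z_{i,j-1}$, let $\theta$ consist of these bits, then a one, then zeros. Then $Z_i\ge\theta$ exactly when $Z_{i,j}=1$. Write $\mathsf H$ for entropy and $h$ for the binary entropy function. Fano's inequality gives
$$\mathsf H(Z_{i,j}\mid Y,\rho,Z_{i,1},\dots,Z_{i,j-1})\le h(1/3).$$
By the chain rule, and because conditioning does not increase entropy, $\mathsf H(Z\mid Y,\rho)\le Nq\,h(1/3)$. Consequently
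$$\sigma\ \ge\ \mathsf I(Z;Y\mid\rho)\ \ge\ (1-h(1/3))\,Nq\ =\ \Omega\big(\varepsilon^{-1}\log(\varepsilon n)\log(\varepsilon m)\big).$$
This completes the proof of Theorem 2. ∎

## 6. Applications

### 6.1 Proof of Corollary 4

Take $U=[n]$ with the order $<$. When $x_t$ arrives, present a round of weight $1$ with $X_t=\{j:y_j=x_t\}$. This set has at most $b$ elements. Chains correspond exactly to common subsequences of $x$ and $y$, so $W_n-L_n=n-\mathrm{LCS}(x,y)$. Apply Theorem 3. ∎

### 6.2 Proof of Theorem 5

Passing to a contiguous substring cannot increase $\mathrm{DM}$. The next lemma gives a condition under which a prefix stays negligible whatever arrives later.

**Lemma 12.** Let $0<\beta\le1$, and let $F,G,K$ be sequences with
$$|F|\le\beta|G|/3\quad\text{and}\quad \mathrm{DM}(FG)\le(1+\beta)\mathrm{DM}(G).$$
Then $\mathrm{DM}(FGK)\le(1+\beta)\mathrm{DM}(GK)$.

*Proof.* If $\mathrm{DM}(GK)\ge|G|/3$, then
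$$\mathrm{DM}(FGK)\le|F|+\mathrm{DM}(GK)\le(1+\beta)\mathrm{DM}(GK).$$

Otherwise $\mathrm{DM}(G)\le\mathrm{DM}(GK)<|G|/3$, and so $\mathrm{DM}(FG)<2|G|/3$. A longest increasing subsequence of $FG$ and one of $GK$ together omit fewer than $|G|$ positions. They therefore share a position of $G$.

Exchanging their tails at that position gives an increasing subsequence of $FGK$ and one of $G$, with the same total length as before. Since $|FGK|+|G|=|FG|+|GK|$, it follows that
$$\mathrm{DM}(FGK)+\mathrm{DM}(G)\le\mathrm{DM}(FG)+\mathrm{DM}(GK).$$
Hence $\mathrm{DM}(FGK)\le\mathrm{DM}(GK)+\beta\,\mathrm{DM}(G)\le(1+\beta)\mathrm{DM}(GK)$. ∎

**Algorithm.** Put $\eta=\varepsilon/5$. Maintain copies of the algorithm of Theorem 1 with parameter $\eta$, started at positions $p_1<p_2<\cdots$. At time $t$, copy $i$ has read $n_i=t-p_i+1$ elements; we store $n_i$ in place of $p_i$. The window starts at $p=\max\{1,t-\omega+1\}$. When $x_t$ arrives:

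1. Start a new copy at position $t$, and feed $x_t$ to all copies.
2. Attach to copy $i$ the number $E_i$, the minimum of the outputs of copies $1,\dots,i$.
3. While some $i$ satisfies both $n_i\le(1+\eta)n_{i+2}$ and $E_i\le(1+\eta)E_{i+2}$, delete copy $i+1$ and renumber.
4. While a second copy exists and $p_2\le p$, delete the first copy and renumber.
5. Output $E_1$.

The numbers $E_i$ are nonincreasing in $i$. Each $E_i$ is an $\eta$-estimate of $\mathrm{DM}(x_{p_i}\cdots x_t)$, because earlier copies have read superstrings of this string.

**Accuracy.** We always have $p_1\le p$. If $p_1=p$, the output is correct.

Otherwise $p_1<p<p_2$. The positions $p_1$ and $p_2$ are then not consecutive integers, so these copies became neighbours in step 3 at some time $t'\le t$. Let
$$F=x_{p_1}\cdots x_{p_2-1},\qquad G=x_{p_2}\cdots x_{t'},\qquad K=x_{t'+1}\cdots x_t .$$
The test in step 3 at time $t'$ gives $|F|\le\eta|G|$ and
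$$\mathrm{DM}(FG)\le(1+\eta)^2\mathrm{DM}(G)\le(1+3\eta)\mathrm{DM}(G).$$

Let $D$ be the distance to monotonicity of the window. The window contains $GK$ and is contained in $FGK$. Lemma 12 with $\beta=3\eta$ gives
$$D\le E_1\le(1+\eta)\mathrm{DM}(FGK)\le(1+\eta)(1+3\eta)D\le(1+\varepsilon)D .$$

**Space.** In both cases above, $n_1\le(1+\eta)\omega$. So each copy uses $O(\eta^{-1}\log(2+\eta\omega))$ words.

The sequences $n_2,n_4,\dots$ and $E_2,E_4,\dots$ are nonincreasing sequences of integers in $[0,\omega]$. After step 3, between any two consecutive terms, at least one of the sequences drops by a factor greater than $1+\eta$. Each sequence has at most $1/\eta$ such drops starting from a value at most $1/\eta$, and $O(\eta^{-1}\log(2+\eta\omega))$ starting from larger values.

There are thus $O(\eta^{-1}\log(2+\eta\omega))$ copies, and the total space is $O(\varepsilon^{-2}\log^2(2+\varepsilon\omega))$ words. ∎
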